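\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\ab}{\mathbf a}
\newcommand{\eb}{\mathbf e}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Superconductivity along a magnetic step]{Superconductivity along a magnetic step is one-dimensional, with applications to 2D and 3D samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
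We study the Ginzburg--Landau model under a piecewise-constant magnetic field that changes sign across an interface. We cover the whole open range of intensities in which the interface is superconducting and the bulk is not. We prove that the energy of the interface is given by a one-dimensional functional, as conjectured by Assaad, Kachmar and Persson-Sundqvist. We also show that the planar model has exactly one local minimizer, up to a constant phase. As an application, the modulus of the order parameter and the supercurrent in a bounded sample converge to one-dimensional profiles away from the boundary layer. The convergence is uniform in 2D, where it excludes vortices from the interface, and holds in mean square in 3D. Finally, we prove that a step without sign change never lowers the Neumann ground state energy below the de Gennes threshold.
\end{abstract}

\maketitle

\section{Introduction}

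We consider a superconductor that fills $\R^d$, $d\in\{2,3\}$, and is exposed to a magnetic step. Points are written $y=(s,t)$ if $d=2$ and $y=(s,t,z)$ if $d=3$. For $a\in[-1,0)$, we set
\[
\sigma(t)=\mathbf 1_{\{t>0\}}+a\mathbf 1_{\{t<0\}},\qquad \Ab_a=-\sigma(t)\,t\,\eb_s,\qquad D=\nabla-i\Ab_a .
\]
The magnetic field is $\curl\Ab_a=\sigma\eb_z$, where a planar curl is identified with a vector along $\eb_z$. The bottom $\beta_a$ of the spectrum of $-D^2$ satisfies $0<\beta_a<|a|$ (see Section~\ref{sec:step}). We fix a parameter $\Lambda$ with
\begin{equation}\label{eq:range}
\beta_a<\Lambda<|a|
\end{equation}
and introduce the Ginzburg--Landau (GL) energy density
\[
e(u)=|Du|^2-\Lambda|u|^2+\frac\Lambda2|u|^4 .
\]
We call $u\in H^1_{\rm loc}(\R^d;\mathbb C)$ a \emph{local minimizer} if $\int\big(e(u+\phi)-e(u)\big)\,dy\ge0$ for every compactly supported $\phi\in H^1(\R^d;\mathbb C)$. We describe these functions in Section~\ref{sec:model}, and deduce the distribution of superconductivity in bounded samples in Section~\ref{sec:appl}.

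\subsection{Motivation}
In a strong uniform field, superconductivity survives only in a thin layer at the boundary of the sample. For planar samples, Pan \cite{Pan} conjectured that the modulus of the order parameter is asymptotically constant along the boundary. After partial results in \cite{AH,FHP}, Correggi and Rougerie proved that the layer is governed by a 1D functional \cite{CR1}. They then obtained uniform convergence from a refined energy expansion involving the curvature \cite{CR2}. Boundary layers of 3D samples are studied in \cite{FKP}.

A sign-changing step creates a second layer, inside the sample, along the discontinuity of the field. Assaad, Kachmar and Persson-Sundqvist \cite{AKP} established this in 2D. They expressed the energy per unit length of the layer as a limit $\mathfrak e_a$ of two-dimensional problems, and determined the weak limit of the rescaled density $|\psi|^4$. They conjectured \cite[Section~3]{AKP} that $\mathfrak e_a$ is a 1D energy throughout the range \eqref{eq:range}. For $a=-1$ this follows from \cite{CR1} by reflection. For $-1<a<0$ there is no reflection symmetry, and to our knowledge the conjecture has remained open. The regime where $\Lambda$ is close to $\beta_a$ is examined in \cite{As2}.

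Assaad and Giacomelli \cite{AG} began the study of steps in 3D samples. Their analysis is linear. It locates the onset of superconductivity at the edge where the discontinuity surface meets the boundary, under a spectral assumption on a half-space operator (see \cite{As1} for the planar case). We determine what happens on the discontinuity surface itself once it is superconducting. We also show that their spectral assumption never holds when the field keeps its sign.

\subsection{Main results}

\subsubsection{The model problem}\label{sec:model}
For $d=2$ and $R>0$, let
\[
\mathfrak g(R)=\inf\Big\{\int e(u)\,ds\,dt\ :\ u\in C_c^\infty\big((-\tfrac R2,\tfrac R2)\times\R\big)\Big\}.
\]
The interface energy of \cite{AKP} is $\mathfrak e_a=\lim_{R\to\infty}\mathfrak g(R)/R$. (The functionals in \cite{AKP} are ours multiplied by $b=1/\Lambda$.) Functions of the form $f(t)e^{-i\xi s}$ lead to the 1D energy
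\[
\mathcal E_\xi(f)=\int_\R\Big(f'^2+(\sigma(t)t-\xi)^2f^2-\Lambda f^2+\frac\Lambda2f^4\Big)dt,\qquad
E^{\rm 1D}=\inf_{\xi\in\R,\ f\in\mathcal B^1}\mathcal E_\xi(f),
\]
where $\mathcal B^1=\{f\in H^1(\R;\R):tf\in L^2(\R)\}$. Our first result proves the conjecture.

\begin{theorem}\label{thm:energy}
Let $a\in[-1,0)$ and assume \eqref{eq:range}. The infimum $E^{\rm 1D}$ is attained by a unique pair $(\xi,f)$ with $f>0$. Moreover, there exists $C>0$ such that, for all $R\ge2$,
\[
R\,E^{\rm 1D}\le\mathfrak g(R)\le R\,E^{\rm 1D}+C .
\]
In particular, $\mathfrak e_a=E^{\rm 1D}$.
\end{theorem}

With this pair $(\xi,f)$, we write
\[
X(t)=\sigma(t)t-\xi,\qquad u_*(y)=f(t)e^{-i\xi s}.
\]
The next theorem concerns the minimizers themselves. It assumes no bound, decay or periodicity.

\begin{theorem}\label{thm:rigid}
Let $a\in[-1,0)$ and assume \eqref{eq:range}.
\begin{enumerate}
\item[(i)] If $d=2$, the local minimizers are exactly the functions $e^{i\theta}u_*$, $\theta\in\R$.
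\item[(ii)] If $d=3$, there exists $C>0$ such that every local minimizer satisfies, for all $L\ge1$,
\[
\int_{\{|s|<L,\ |z|<L\}}\big(|u|^2-f(t)^2\big)^2\,dy\le CL .
\]
\end{enumerate}
\end{theorem}

\begin{rem}[On the range of $\Lambda$]
If $\Lambda\le\beta_a$, the 1D minimizer is zero. If $\Lambda>|a|$, every solution that tends to zero as $t\to-\infty$ is unstable, because $\Lambda$ exceeds the lowest Landau level of the region $t<0$. This is the bulk regime studied in \cite{AK1}.
\end{rem}

\subsubsection{Applications: the GL functional in a bounded domain}\label{sec:appl}
Let $\Omega\subset\R^d$ be a smooth, bounded and simply connected domain. Let $\mathcal C\subset\R^2$ be a properly embedded $C^1$ curve that divides the plane into two open sets $\omega_1$ and $\omega_2$. We use the following notation:
\begin{itemize}
\item $\mathsf t$ is the signed distance to $\mathcal C$, positive in $\omega_1$;
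\item $\mathbf T$ is a bounded continuous vector field on $\R^2$ whose restriction to $\mathcal C$ is the unit tangent leaving $\omega_1$ on its left;
\item $\mathbf B=(\mathbf 1_{\omega_1}+a\mathbf 1_{\omega_2})(0,0,1)$ is the applied field.
\end{itemize}
If $d=3$, these objects are extended to be independent of $x_3$. The interface is $S=\{x\in\Omega:\mathsf t(x)=0\}$. For $d=3$, this includes the configuration of \cite[Section~1.2.2]{AG}.

The GL functional is
\[
\mathcal G(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx
+(\kappa H)^2\int_{\Omega^*}|\curl\Ab-\mathbf B|^2dx .
\]
Here $\psi\in H^1(\Omega;\mathbb C)$. If $d=2$, then $\Omega^*=\Omega$ and $\Ab\in H^1(\Omega;\R^2)$. If $d=3$, then $\Omega^*=\R^3$ and $\Ab\in H^1_{\rm loc}(\R^3;\R^3)$. We take
\[
H=\kappa/\Lambda,\qquad \eps=(\kappa H)^{-1/2},\qquad\kappa\to+\infty ,
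\]
so that \eqref{eq:range} reads $\kappa/|a|<H<\kappa/\beta_a$.

For each $\kappa$, let $(\psi,\Ab)$ be any global minimizer, and let $\mathbf j=\im\big(\overline\psi(\nabla-i\kappa H\Ab)\psi\big)$ be its supercurrent. We measure the deviation from the 1D profiles by
\[
\mathsf r_\kappa=\big||\psi|-f(\mathsf t/\eps)\big|+\big|\eps\,\mathbf j-(Xf^2)(\mathsf t/\eps)\,\mathbf T\big| .
\]
To remove the boundary layer, we choose $M_\kappa\to+\infty$, as slowly as we wish, and set
\[
\Omega_\kappa=\{x\in\Omega:\dist(x,\partial\Omega)>M_\kappa\eps\}.
\]

\begin{theorem}\label{thm:GL}
Let $a\in[-1,0)$ and assume \eqref{eq:range}. As $\kappa\to+\infty$, the following hold.
\begin{enumerate}
\item[(i)] If $d=2$, then $\sup_{\Omega_\kappa}\mathsf r_\kappa\to0$. In particular, for each $M>0$ and all large $\kappa$, the function $\psi$ has no zero in $\Omega_\kappa\cap\{|\mathsf t|\le M\eps\}$.
\item[(ii)] If $d\in\{2,3\}$, then $\displaystyle\frac1\eps\int_{\Omega_\kappa}\mathsf r_\kappa^2\,dx\to0$.
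\end{enumerate}
\end{theorem}

The layer has volume of order $\eps$, so the normalization in (ii) is the natural one. Statement (i) is the analogue for magnetic steps of Pan's conjecture in its uniform form.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:GL}, for $d\in\{2,3\}$, $p\ge2$ and $\varphi\in C_c(\Omega)$,
\begin{equation}\label{eq:meas}
\frac1\eps\int_\Omega\varphi\,|\psi|^p\,dx\longrightarrow\int_\R f^p\,dt\,\int_S\varphi\,d\mathcal H^{d-1}.
\end{equation}
If $d=2$ and $\mathcal C\subset\Omega$ is a closed curve with interior $\omega_1$, then
\begin{equation}\label{eq:deg}
2\pi\deg(\psi,\mathcal C)=\kappa H\,|\omega_1|-\xi\sqrt{\kappa H}\,|\mathcal C|+o(\kappa).
\end{equation}
\end{corollary}

\subsubsection{Steps without sign change}
Let $\mathcal L_{\alpha,\gamma,a}$ be the half-space operator of \cite{AG}. It is the magnetic Neumann Laplacian for a field of fixed direction whose strength equals $1$ and $a$ on the two sides of a plane. This plane contains the field and meets the boundary at an angle $\alpha\in(0,\pi)$, along an edge that makes an angle $\gamma\in[0,\pi/2]$ with the field. Let $\lambda_{\alpha,\gamma,a}$ be the bottom of its spectrum, and let $\Theta_0\approx0.59$ be the de Gennes constant.

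The localization theorem of \cite{AG} assumes that $\lambda_{\alpha,\gamma,a}<|a|\Theta_0$ at some point of the edge. The identity behind the results above rules this out when $a>0$.

\begin{theorem}\label{thm:same}
Let $\R^2_+=\{t>0\}$, and let $\Ab\in W^{1,6}_{\rm loc}(\overline{\R^2_+};\R^2)$ satisfy $\curl\Ab\ge m>0$. For every nonzero $u\in L^2(\R^2_+)$,
\begin{equation}\label{eq:comp}
\int_{\R^2_+}|(\nabla-i\Ab)u|^2>\Theta_0\,m\int_{\R^2_+}|u|^2 .
\end{equation}
Consequently, $\lambda_{\alpha,\gamma,a}\ge a\Theta_0$ for all $a\in(0,1)$, $\alpha\in(0,\pi)$ and $\gamma\in[0,\pi/2]$, with equality when $\gamma=0$.
\end{theorem}

Thus, in the half-plane, a step without sign change binds no state at the point where it meets the boundary. By contrast, every convex corner binds one \cite{KS}.

\begin{rem}[On the method]
Dividing by a reference solution to split the energy is an idea of Lassoued and Mironescu \cite{LM}. Controlling the resulting current term by comparing a stream function with the density is due to Correggi and Rougerie \cite{CR1}.

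To apply these ideas to an asymmetric step, we show that the net current of the nonlinear profile vanishes on \emph{each} side of the step (Lemma~\ref{lem:F}). For the linear ground state, this is equivalent to a moment identity in \cite{AK2}. The second new ingredient is Theorem~\ref{thm:rigid}. It yields uniform convergence by compactness, without any energy expansion, which is why a $C^1$ interface is sufficient.
\end{rem}

\begin{rem}[What is not proved]
In 3D we do not obtain uniform convergence, so isolated vortices crossing $S$ are not excluded. We do not describe the layer at $\partial\Omega$ or its junction with $S$. For $a>0$ and $\gamma>0$, we give only a lower bound for $\lambda_{\alpha,\gamma,a}$.
\end{rem}

\subsection{Paper organization}
Section~\ref{sec:known} collects facts on the linear step operator and two local estimates. In Section~\ref{sec:1D}, we study the 1D profile and derive the energy identity. Theorems~\ref{thm:energy} and~\ref{thm:rigid} are proved in Section~\ref{sec:proof1}, Theorem~\ref{thm:GL} and Corollary~\ref{cor} in Section~\ref{sec:proof2}, and Theorem~\ref{thm:same} in Section~\ref{sec:proof3}.

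\section{Known operators and local estimates}\label{sec:known}

\subsection{The step operator}\label{sec:step}
Let $\mu_a(\xi)$ be the lowest eigenvalue of
\[
\mathfrak h_a[\xi]=-\frac{d^2}{dt^2}+(\sigma(t)t-\xi)^2\quad\text{in }L^2(\R),
\]
so that $\beta_a=\inf_\xi\mu_a(\xi)$. For $a\in[-1,0)$, this infimum is attained and $|a|\Theta_0\le\beta_a<|a|$ (see \cite{AK2} and \cite[Section~2.1]{AG}). For $a=-1$, the ground states are even and $\beta_{-1}=\Theta_0$.

Since $\sigma(t)t\ge0$, we have $\mu_a(\xi)\ge\xi^2$ for $\xi\le0$. For large positive $\xi$, we apply the IMS formula with cut-offs supported in $\{t<0\}$, $\{|t|<\xi/2\}$ and $\{t>0\}$, whose derivatives are $O(1/\xi)$. On the outer sets, the operator is a harmonic oscillator with ground energy $|a|$ or $1$. On the middle set, the potential is at least $\xi^2/4$. Hence $\mu_a(\xi)\ge|a|-C\xi^{-2}$. Under \eqref{eq:range}, it follows that
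\begin{equation}\label{eq:I}
\{\xi\in\R:\mu_a(\xi)<\Lambda\}\ \text{is non-empty and bounded.}
\end{equation}

\subsection{Local estimates for the GL equation}
We write $D_\Ab=\nabla-i\Ab$, and $B_r$ for the ball of radius $r$ centered at the origin of $\R^d$. We consider weak solutions of
\begin{equation}\label{eq:GL}
-D_\Ab^2u=\Lambda(1-|u|^2)u .
\end{equation}

\begin{lemma}[Gauge and regularity]\label{lem:reg}\leavevmode
\begin{enumerate}
\item[(i)] Let $R\ge1$ and $\Ab\in H^1(B_R)$, with $\curl\Ab\in L^6(B_R)$. Then $\Ab=\ab+\nabla\varphi$, where $\varphi\in H^2(B_R)$ and $\|\ab\|_{W^{1,6}(B_R)}\le CR\,\|\curl\Ab\|_{L^6(B_R)}$.
\item[(ii)] Let $\|\Ab\|_{W^{1,6}(B_1)}\le C_0$, and let $u\in H^1(B_1)$ solve \eqref{eq:GL} with $|u|\le1$. Then $\|u\|_{W^{2,6}(B_{1/2})}\le C\|u\|_{L^2(B_1)}$, where $C$ depends only on $C_0$.
\end{enumerate}
In particular, if $\Ab\in H^1(B_1)$ and $\|\curl\Ab\|_{L^6(B_1)}\le C_0$, every such solution satisfies
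\begin{equation}\label{eq:point}
|u(0)|+|D_\Ab u(0)|\le C\|u\|_{L^2(B_1)} .
\end{equation}
\end{lemma}

\begin{proof}
On a ball, every closed two-form in $L^6$ has a primitive in $W^{1,6}$, with a corresponding bound \cite{CM}. Scaling gives (i).

For (ii), we read \eqref{eq:GL} as the linear equation
\[
\Delta u=2i\Ab\cdot\nabla u+\big(i\Div\Ab+|\Ab|^2-\Lambda(1-|u|^2)\big)u .
\]
Its coefficients are bounded in $L^\infty$ and $L^6$ respectively. Caccioppoli's inequality gives an interior $H^1$ bound, so the right side is bounded in $L^2$. This gives an interior bound in $H^2\subset W^{1,6}\cap L^\infty$, so the right side is bounded in $L^6$, and (ii) follows.

Estimate \eqref{eq:point} follows from (i), (ii), gauge invariance and the embedding $W^{2,6}\subset C^{1,1/2}$.
\end{proof}

\begin{lemma}[Decay in a nearly constant field]\label{lem:decay}
Let $0<\Lambda<|a|$. There exist $\eta,\delta,C>0$ with the following property. Let $r\ge1$ and $\Ab\in H^1(B_r)$. Assume that $\curl\Ab=\sigma_0\eb_z+\mathbf h$, with a constant $\sigma_0\in\{1,a\}$ and $\|\mathbf h\|_{L^6(B_r)}\le\eta$. If $u\in H^1(B_r)$ solves \eqref{eq:GL} and $|u|\le1$, then
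\[
|u(0)|+|D_\Ab u(0)|\le Ce^{-\delta r}.
\]
\end{lemma}

\begin{proof}
Let $\phi\in H^1_0(B_r)$. We use the standard bound $\|D_\Ab\phi\|_2^2\ge\big|\int(\eb_z\cdot\curl\Ab)|\phi|^2\big|$, together with the H\"older, diamagnetic and Sobolev inequalities:
\[
\|D_\Ab\phi\|_2^2\ge|a|\|\phi\|_2^2-\eta\|\phi\|_{12/5}^2\ge|a|\|\phi\|_2^2-C\eta\big(\|D_\Ab\phi\|_2^2+\|\phi\|_2^2\big).
\]
For small $\eta$, this gives $\|D_\Ab\phi\|_2^2-\Lambda\|\phi\|_2^2\ge c\|\phi\|_2^2$, with $c>0$ independent of $r$.

Let $\delta_1=\sqrt c/2$ and $G(y)=e^{\delta_1(r-|y|)}-1$, so that $|\nabla G|=\delta_1(G+1)$. Testing \eqref{eq:GL} with $G^2u$, we get
\[
c\|Gu\|_2^2\le\|D_\Ab(Gu)\|_2^2-\Lambda\|Gu\|_2^2\le\|u\nabla G\|_2^2\le\frac c2\big(\|Gu\|_2^2+|B_r|\big).
\]
Thus $\|Gu\|_2^2\le|B_r|$, and so $\|u\|_{L^2(B_1)}\le Ce^{-\delta_1r/2}$. We conclude by \eqref{eq:point}.
\end{proof}

\section{The one-dimensional profile}\label{sec:1D}

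\subsection{Existence}

\begin{proposition}\label{prop:1D}
Assume \eqref{eq:range}. Then $E^{\rm 1D}$ is attained by a pair $(\xi,f)$ with $f>0$. Every such pair satisfies $f\in C^2(\R)$ and, with $X=\sigma t-\xi$,
\[
-f''+X^2f=\Lambda(1-f^2)f,\qquad\int_\R Xf^2\,dt=0,\qquad E^{\rm 1D}=-\frac\Lambda2\int_\R f^4\,dt .
\]
\end{proposition}

\begin{proof}
We have $\mathcal E_\xi(f)\ge(\mu_a(\xi)-\Lambda)\|f\|_2^2$. If $\mu_a(\xi)<\Lambda$, small multiples of the ground state of $\mathfrak h_a[\xi]$ have negative energy. By \eqref{eq:I}, it follows that $E^{\rm 1D}<0$ and that $\xi$ stays bounded along a minimizing sequence.

For bounded $\xi$, we have $X^2-\Lambda\ge\frac{a^2}2(1+t^2)$ outside a fixed compact interval. On this interval, the quartic term controls the quadratic one. Hence minimizing sequences are bounded in $\mathcal B^1$, which embeds compactly in $L^2\cap L^4$, and a minimizer exists. Replacing $f$ by $|f|$, we may take $f\ge0$.

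Variations in $f$ and in $\xi$ give the first two identities. As $X$ is continuous, $f\in C^2(\R)$. A non-negative, nonzero solution of the differential equation is positive. Multiplying the equation by $f$ and integrating gives the third identity.
\end{proof}

\subsection{The stream function}
In the rest of this section, we treat the nonlinear case $g=1$ and the linear case $g=0$ together. We assume that $a\in[-1,0)$, that $0<\Lambda<|a|$, and that $f\in\mathcal B^1\cap C^2(\R)$ is positive and satisfies
\begin{equation}\label{eq:ode}
-f''+X^2f=\Lambda(1-gf^2)f,\qquad\int_\R Xf^2\,dt=0,\qquad X=\sigma t-\xi .
\end{equation}
We define
\[
F(t)=2\int_t^{+\infty}Xf^2,\qquad w=\frac F{f^2}.
\]

\begin{lemma}[Properties of the stream function]\label{lem:F}
We have $F(0)=0$, and $tF(t)>0$ for $t\ne0$. Moreover,
\[
|w|<1\qquad\text{and}\qquad|f'|\le C(1+|t|)f\qquad\text{on }\R .
\]
\end{lemma}

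\begin{proof}
\emph{The value at the step.} By \eqref{eq:ode}, $F$ tends to zero at both ends of the line. Consider the continuous function
\[
P=f'^2-X^2f^2+\Lambda f^2-\frac{g\Lambda}2f^4 .
\]
For $t\ne0$, the differential equation gives $P'=-2\sigma Xf^2=\sigma F'$. Both $P$ and $P'$ are integrable, so $P$ also tends to zero at both ends. Since $\sigma$ is constant on each half-line, we obtain
\begin{equation}\label{eq:P}
P=\sigma F\qquad\text{on }\R\setminus\{0\}.
\end{equation}
Letting $t\to0^\pm$ gives $F(0)=aF(0)$. Hence $F(0)=0$.

\emph{The sign.} As $\sigma t\ge0$, the integral condition in \eqref{eq:ode} forces $\xi>0$. Recall that $F'=-2Xf^2$. On $(0,+\infty)$, the function $F$ increases up to $t=\xi$ and then decreases to zero, so it is positive. On $(-\infty,0)$, it decreases from zero up to $t=\xi/a$ and then increases to $F(0)=0$, so it is negative. Thus \eqref{eq:P} reads $P=|\sigma||F|$.

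\emph{Comparison with the density.} The function $K=f^2-|F|$ is positive at $0$, tends to zero at infinity, and is $C^1$ on each open half-line. Suppose that $K\le0$ somewhere. Then $K$ attains a non-positive minimum at some $t_0\ne0$. At this point, $0=K'=2f(f'\pm Xf)$, so $f'^2=X^2f^2$. Therefore, at $t_0$,
\[
|\sigma||F|=P\le\Lambda f^2<|a|f^2\le|\sigma|f^2 .
\]
This gives $K(t_0)>0$, a contradiction. Hence $|w|<1$.

Finally, $P\le f^2$ and $f$ is bounded, so the definition of $P$ gives $f'^2\le(X^2+C)f^2$.
\end{proof}

\subsection{The energy identity}
Let $\ab\in W^{1,6}_{\rm loc}(\R^2;\R^2)$ if $d=2$, and let $\ab=0$ if $d=3$. For $u\in H^1_{\rm loc}(\R^d)$, we write
\[
u=f(t)e^{-i\xi s}v,\qquad V=(\nabla-i\ab)v,\qquad J=\im(\overline vV),
\]
and we introduce
\begin{align*}
\cR(u)&=f^2\big(|V|^2-2w\im(\overline{V_s}V_t)\big)+\frac{g\Lambda}2\big(|u|^2-f^2\big)^2,\\
\mathbf Y(u)&=FJ_t\,\eb_s+\big(ff'|v|^2-FJ_s\big)\eb_t .
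\end{align*}
Since $2|\im(\overline{V_s}V_t)|\le|V|^2$, Lemma~\ref{lem:F} gives
\begin{equation}\label{eq:pos}
\cR(u)\ge(1-|w|)f^2|V|^2+\frac{g\Lambda}2\big(|u|^2-f^2\big)^2\ge0 .
\end{equation}

\begin{proposition}[Decomposition of the energy density]\label{prop:id}
In the sense of distributions,
\begin{equation}\label{eq:id}
|(D-i\ab)u|^2-\Lambda|u|^2+\frac{g\Lambda}2|u|^4=-\frac{g\Lambda}2f^4+\cR(u)+w\,(\curl\ab)|u|^2+\Div\mathbf Y(u).
\end{equation}
\end{proposition}

\begin{proof}
The functions on both sides, and the field $\mathbf Y(u)$, depend continuously on $u\in H^1_{\rm loc}$ with values in $L^1_{\rm loc}$. We may therefore assume that $u$ is smooth. Up to the factor $e^{-i\xi s}$, the components of $(D-i\ab)u$ are $f(V_s+iXv)$, $fV_t+f'v$ and, if $d=3$, $fV_z$. Hence
\[
|(D-i\ab)u|^2=f^2|V|^2+2Xf^2J_s+(X^2f^2-ff'')|v|^2+\partial_t(ff'|v|^2).
\]
By \eqref{eq:ode}, $X^2f^2-ff''=\Lambda f^2-g\Lambda f^4$. The left side of \eqref{eq:id} is thus equal to
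\[
-\frac{g\Lambda}2f^4+\frac{g\Lambda}2(|u|^2-f^2)^2+f^2|V|^2+2Xf^2J_s+\partial_t(ff'|v|^2).
\]
It remains to insert the two identities
\begin{gather*}
2Xf^2J_s=-F'J_s=\partial_s(FJ_t)-\partial_t(FJ_s)-F(\partial_sJ_t-\partial_tJ_s),\\
\partial_sJ_t-\partial_tJ_s=2\im(\overline{V_s}V_t)-(\curl\ab)|v|^2 .\qedhere
\end{gather*}
\end{proof}

\section{Proof of Theorems~\ref{thm:energy} and~\ref{thm:rigid}}\label{sec:proof1}

In this section, we take $g=1$ and $\ab=0$, and we fix any minimizing pair $(\xi,f)$ from Proposition~\ref{prop:1D}. Constants depend only on $a$, $\Lambda$ and this pair. By \eqref{eq:id}, if $\tilde u-u$ has compact support, then
\begin{equation}\label{eq:diff}
\int\big(e(\tilde u)-e(u)\big)\,dy=\int\big(\cR(\tilde u)-\cR(u)\big)\,dy ,
\end{equation}
because $\mathbf Y(\tilde u)-\mathbf Y(u)$ has compact support. By \eqref{eq:pos}, $\cR(u)$ vanishes identically if and only if $u=e^{i\theta}u_*$ with $\theta$ constant. In particular, these functions are local minimizers.

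\begin{lemma}[A priori bounds]\label{lem:apriori}
There exist $C,\delta>0$ such that every solution $u\in H^1_{\rm loc}(\R^d)$ of \eqref{eq:GL} with $\Ab=\Ab_a$ is $C^1$ and satisfies $|u|\le1$ and
\begin{equation}\label{eq:exp}
|u|+|Du|\le Ce^{-\delta|t|}.
\end{equation}
This applies to all local minimizers, and in particular to $u_*$.
\end{lemma}

\begin{proof}
By elliptic regularity, $u\in W^{2,p}_{\rm loc}$ for all finite $p$. The function $q=|u|^2-1$ satisfies $\Delta q=2|Du|^2+2\Lambda q(q+1)$. It is therefore $C^2$, and $\Delta q\ge2\Lambda q^2$ wherever $q>0$.

The function
\[
q_R(y)=\frac{2d+12}\Lambda\,\frac{R^2}{(R^2-|y|^2)^2}
\]
satisfies $\Delta q_R\le2\Lambda q_R^2$ in $B_R$ and blows up on $\partial B_R$. The maximum principle gives $q\le q_R$. Letting $R\to\infty$, we get $|u|\le1$.

Estimate \eqref{eq:exp} follows from \eqref{eq:point} when $|t|\le1$. When $|t|\ge1$, it follows from Lemma~\ref{lem:decay} on the ball of radius $|t|$ centered at $y$.
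\end{proof}

Up to a phase, $f\nabla v$ equals $Du-iXu\,\eb_s-(f'/f)u\,\eb_t$. By Lemma~\ref{lem:F} and the decay of $f$, any function $\tilde u$ that obeys a bound of the form \eqref{eq:exp} also satisfies
\begin{equation}\label{eq:dom}
\cR(\tilde u)\le C'e^{-\delta|t|},
\end{equation}
where $C'$ depends on $\tilde u$ only through the constant in that bound.

For $L>0$, let $\Sigma_L$ be the set where $|s|<L$ and, if $d=3$, $|z|<L$. The variable $t$ is unrestricted.

\begin{lemma}[Comparison and excess bound]\label{lem:excess}
Let $u$ be a local minimizer. If $\tilde u$ is locally Lipschitz, equals $u$ outside $\Sigma_L$ and obeys a bound of the form \eqref{eq:exp}, then
\begin{equation}\label{eq:slab}
\int_{\Sigma_L}\cR(u)\le\int_{\Sigma_L}\cR(\tilde u).
\end{equation}
Moreover, for all $L\ge1$,
\begin{equation}\label{eq:excess}
\int_{\Sigma_L}\cR(u)\le CL^{d-2}.
\end{equation}
\end{lemma}

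\begin{proof}
Let $\chi\in C_c^\infty(\R)$ equal $1$ near the origin. By minimality and \eqref{eq:diff}, inequality \eqref{eq:slab} holds with $u+\chi(t/M)(\tilde u-u)$ in place of $\tilde u$. We let $M\to\infty$, using \eqref{eq:dom} and dominated convergence.

Next, let $\zeta$ be a cut-off independent of $t$, equal to $1$ on $\Sigma_L$ and to $0$ outside $\Sigma_{L+1}$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C$. We apply \eqref{eq:slab} on $\Sigma_{L+1}$ with $\tilde u=\zeta u_*+(1-\zeta)u$. The density $\cR(\tilde u)$ vanishes on $\Sigma_L$. By \eqref{eq:dom}, its integral over $\Sigma_{L+1}\setminus\Sigma_L$ is at most $CL^{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Statement (ii) follows from \eqref{eq:excess} and \eqref{eq:pos}. Let $d=2$, and let $u$ be a local minimizer. By \eqref{eq:excess}, $\cR(u)$ is integrable on $\R^2$. We must show that it vanishes.

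\emph{Behavior as $s\to\pm\infty$.} The translates $u(s\pm n,t)$ solve the same equation as $u$. By Lemma~\ref{lem:reg}, they converge in $C^1_{\rm loc}$ along a subsequence, to functions $u^\pm$. The density $\cR$ commutes with these translations and $\cR(u)$ is integrable, so $\cR(u^\pm)=0$. Thus $u^\pm=c_\pm u_*$ with $|c_\pm|=1$.

Put $c_n^\pm=c_\pm e^{\pm i\xi n}$. Along the subsequence, for each $M$, the $C^1$ norm of $u-c_n^\pm u_*$ on $\{|s\mp n|\le1,\ |t|\le M\}$ tends to zero.

\emph{The competitor.} Choose an affine function $\theta_n$ with $e^{i\theta_n(\pm n)}=c_n^\pm$ and $|\theta_n'|\le\pi/(2n)$. Define
\[
\tilde u_n=\begin{cases}
e^{i\theta_n(s)}u_*&\text{if }|s|\le n,\\
c_n^\pm u_*+(|s|-n)(u-c_n^\pm u_*)&\text{if }n\le\pm s\le n+1,\\
u&\text{if }|s|\ge n+1 .
\end{cases}
\]
These functions are locally Lipschitz and obey a bound of the form \eqref{eq:exp}, uniformly in $n$.

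On $\Sigma_n$, we have $\cR(\tilde u_n)=f^2\theta_n'^2$, whose integral is at most $\pi^2\|f\|_2^2/(2n)$. On the two strips $n\le|s|\le n+1$, the integral of $\cR(\tilde u_n)$ tends to zero, by the previous step and \eqref{eq:dom}. Hence \eqref{eq:slab} gives
\[
\int_{\Sigma_{n+1}}\cR(u)\le\int_{\Sigma_{n+1}}\cR(\tilde u_n)\longrightarrow0 .
\]
Therefore $\cR(u)=0$, and $u=e^{i\theta}u_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
\emph{Uniqueness.} The arguments above apply to every minimizing pair. If $(\xi_1,f_1)$ is another one, with $f_1>0$, then $f_1e^{-i\xi_1s}$ is a local minimizer. It thus equals $e^{i\theta}u_*$, which forces $f_1=f$ and $\xi_1=\xi$.

\emph{Lower bound.} Let $u\in C_c^\infty(\Sigma_{R/2})$. The field $\mathbf Y(u)$ has compact support in $\Sigma_{R/2}$. Integrating \eqref{eq:id} over this strip and using Proposition~\ref{prop:1D}, we find
\[
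\int e(u)=R\,E^{\rm 1D}+\int_{\Sigma_{R/2}}\cR(u)\ge R\,E^{\rm 1D}.
\]

\emph{Upper bound.} Take $u=\chi(s)u_*$, where $\chi\in C_c^\infty(-\frac R2,\frac R2)$ equals $1$ for $|s|\le\frac R2-1$, and $|\chi|+|\chi'|\le C$. The integral $\int_\R e(u)\,dt$ equals $E^{\rm 1D}$ for $|s|<\frac R2-1$ and is bounded for the other values of $s$. By \eqref{eq:exp}, $u$ can be approximated in energy by functions in $C_c^\infty(\Sigma_{R/2})$. Hence $\mathfrak g(R)\le RE^{\rm 1D}+C$.
\end{proof}

\section{Proof of Theorem~\ref{thm:GL}}\label{sec:proof2}

\subsection{The induced field}
Let $\mathbf h=\curl\Ab-\mathbf B$. Minimizers of $\mathcal G$ exist, and they satisfy $|\psi|\le1$ and
\begin{equation}\label{eq:EL}
-(\nabla-i\kappa H\Ab)^2\psi=\kappa^2(1-|\psi|^2)\psi\ \text{ in }\Omega,\qquad
\curl\mathbf h=\frac1{\kappa H}\,\mathbf j\,\mathbf 1_\Omega\ \text{ in }\Omega^*,
\end{equation}
with the magnetic Neumann condition on $\psi$. These facts are standard and do not use the continuity of $\mathbf B$ (see \cite[Chapter~10]{FH} and \cite{AK1}).

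Testing the first equation with $\psi$ gives $\|\mathbf j\|_2\le C\kappa$ and
\[
\mathcal G(\psi,\Ab)=-\frac{\kappa^2}2\|\psi\|_4^4+(\kappa H)^2\|\mathbf h\|_2^2 .
\]
The normal state has zero energy, so this quantity is non-positive. Hence
\begin{equation}\label{eq:h2}
\|\mathbf h\|_{L^2(\Omega^*)}\le C\eps\|\psi\|_4^2,\qquad\|\curl\mathbf h\|_{L^2(\Omega^*)}\le C\eps .
\end{equation}
In both dimensions, $\|\nabla\mathbf h\|_2=\|\curl\mathbf h\|_2$. For $d=2$ this holds because $\mathbf h$ is scalar, and for $d=3$ because $\Div\mathbf h=0$ in $\R^3$. By Sobolev's inequality, $\|\mathbf h\|_{L^6(\Omega)}\le C\eps$.

Given $x_0\in\Omega$, we rescale by setting
\[
\tilde\psi(y)=\psi(x_0+\eps y),\qquad\tilde\Ab(y)=\eps^{-1}\Ab(x_0+\eps y).
\]
Since $\kappa^2\eps^2=\Lambda$, the function $\tilde\psi$ solves \eqref{eq:GL} with potential $\tilde\Ab$. On the whole rescaled domain,
\begin{equation}\label{eq:h6}
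\|\curl\tilde\Ab-\mathbf B(x_0+\eps\,\cdot)\|_{L^6}\le C\eps^{1-d/6}\longrightarrow0 .
\end{equation}
We may therefore apply Lemma~\ref{lem:decay} on the largest ball around $x\in\Omega_\kappa$ that avoids $S\cup\partial\Omega$, or use \eqref{eq:point} if its radius is less than $\eps$. The profiles $f$ and $Xf^2$ decay exponentially as well. For large $\kappa$, we obtain
\begin{equation}\label{eq:tail}
\mathsf r_\kappa(x)\le C\big(e^{-\delta|\mathsf t(x)|/\eps}+e^{-\delta\dist(x,\partial\Omega)/\eps}\big),\qquad x\in\Omega_\kappa .
\end{equation}

\subsection{Blow-up at the interface}
For a local minimizer $u$, we set
\[
\mathsf r[u]=\big||u|-f\big|+\big|\im(\overline uDu)-Xf^2\eb_s\big| .
\]
At a point of $S$, we use the direct orthonormal frame in which $\eb_s=\mathbf T$, $\eb_t$ points into $\omega_1$, and $\eb_z$ is vertical.

\begin{proposition}\label{prop:blow}
Let $\kappa_n\to\infty$, and let $x_n\in S$ satisfy $\dist(x_n,\partial\Omega)/\eps_n\to\infty$. There exist a subsequence and a local minimizer $u$ such that, in the frames at the points $x_n$,
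\[
\mathsf r_{\kappa_n}(x_n+\eps_ny)\longrightarrow\mathsf r[u](y)\qquad\text{locally uniformly in }\R^d .
\]
\end{proposition}

\begin{proof}
The curve $\mathcal C$ is $C^1$ and the points $x_n$ stay in a compact set. Hence, locally uniformly,
\begin{equation}\label{eq:flat}
\mathsf t(x_n+\eps_ny)/\eps_n\to t,\qquad\mathbf T(x_n+\eps_ny)\to\eb_s .
\end{equation}
With \eqref{eq:h6}, this gives $\curl(\tilde\Ab_n-\Ab_a)\to0$ in $L^6_{\rm loc}(\R^d)$. Choose $R_n\to\infty$ so slowly that $B_{R_n}$ lies in the rescaled domain and $R_n\|\curl(\tilde\Ab_n-\Ab_a)\|_{L^6(B_{R_n})}\to0$. By Lemma~\ref{lem:reg}(i),
\[
\tilde\Ab_n=\Ab_a+\ab_n+\nabla\varphi_n\ \text{ in }B_{R_n},\qquad\|\ab_n\|_{W^{1,6}(B_{R_n})}\to0 .
\]
The function $u_n=e^{-i\varphi_n}\tilde\psi_n$ solves \eqref{eq:GL} with potential $\Ab_a+\ab_n$, and $|u_n|\le1$. By Lemma~\ref{lem:reg}(ii), a subsequence converges in $C^1_{\rm loc}$ to a function $u$. Also, $\ab_n\to0$ locally uniformly.

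Let $\phi\in C_c^\infty(\R^d)$. For large $n$, replacing $u_n$ by $u_n+\phi$ and keeping the potential fixed gives an admissible configuration for $\mathcal G$. Passing to the limit in the minimality inequality, we get $\int(e(u+\phi)-e(u))\ge0$. By density, $u$ is a local minimizer.

Finally, at $x_n+\eps_ny$ we have $|\psi_n|=|u_n|$ and $\eps_n\mathbf j_n=\im(\overline{u_n}(D-i\ab_n)u_n)$. The conclusion follows from \eqref{eq:flat}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
\emph{Statement (i).} Let $d=2$ and fix $M>0$. By Theorem~\ref{thm:rigid}, $\mathsf r[u]=0$ for every local minimizer $u$.

Take any $\kappa_n\to\infty$ and any points of $\Omega_{\kappa_n}\cap\{|\mathsf t|\le M\eps_n\}$. We apply Proposition~\ref{prop:blow} at their nearest points on $\mathcal C$. Along a subsequence, $\mathsf r_{\kappa_n}$ tends to zero at the chosen points. Thus $\mathsf r_\kappa\to0$ uniformly on $\Omega_\kappa\cap\{|\mathsf t|\le M\eps\}$.

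By \eqref{eq:tail}, it follows that $\limsup_\kappa\sup_{\Omega_\kappa}\mathsf r_\kappa\le Ce^{-\delta M}$, and we let $M\to\infty$. The absence of zeros follows since $f>0$.

\emph{Statement (ii).} Fix $M\ge1$ and $L\ge2M$. For a local minimizer $u=u_*v$, we have
\[
\im(\overline uDu)=f^2\im(\overline v\nabla v)+X|u|^2\eb_s .
\]
On $\{|t|\le M+1\}$, the functions $f$ and $1-|w|$ are bounded below by a positive constant, and $X$ is bounded. As $|u|\le1$, inequality \eqref{eq:pos} gives $\mathsf r[u]^2\le C_M\cR(u)$ there. By \eqref{eq:excess},
\[
\int_{B_L\cap\{|t|\le M+1\}}\mathsf r[u]^2\,dy\le C_ML^{d-2},
\]
with $C_M$ independent of $u$ and $L$.

Let $S_\kappa$ be the set of points of $S$ within distance $M\eps$ of $\Omega_\kappa$. Proposition~\ref{prop:blow} and \eqref{eq:flat}, applied to arbitrary sequences of such points, give
\begin{equation}\label{eq:ball}
\limsup_{\kappa\to\infty}\ \sup_{x_0\in S_\kappa}\ \eps^{-d}\int_{B(x_0,L\eps)\cap\{|\mathsf t|\le M\eps\}}\mathsf r_\kappa^2\,dx\le C_ML^{d-2}.
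\end{equation}
Choose a maximal $L\eps/2$-separated subset of $S_\kappa$. It lies in a fixed compact part of a $C^1$ hypersurface, so it has at most $C(L\eps)^{1-d}$ points for large $\kappa$. The balls of radius $L\eps$ centered at these points cover $\Omega_\kappa\cap\{|\mathsf t|\le M\eps\}$. Summing \eqref{eq:ball}, we get
\[
\limsup_{\kappa\to\infty}\frac1\eps\int_{\Omega_\kappa\cap\{|\mathsf t|\le M\eps\}}\mathsf r_\kappa^2\,dx\le\frac{CC_M}L .
\]
Since $L$ is arbitrary, the left side is zero.

The set of points of $\Omega$ where $|\mathsf t|<r$ or $\dist(\cdot,\partial\Omega)<r$ has volume at most $Cr$. Hence \eqref{eq:tail} yields
\[
\frac1\eps\int_{\Omega_\kappa\cap\{|\mathsf t|>M\eps\}}\mathsf r_\kappa^2\,dx\le C\big(e^{-\delta M}+e^{-\delta M_\kappa}\big).
\]
Letting $\kappa\to\infty$ and then $M\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
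Choose $M_\kappa$ with $M_\kappa\eps\to0$, and write $f_\eps=f(\mathsf t/\eps)$. Since $|\psi|\le1$, $f\le1$ and $p\ge2$,
\[
\big||\psi|^p-f_\eps^p\big|\le p\,(\mathsf r_\kappa+2f_\eps)\,\mathsf r_\kappa .
\]
Also $\int_\Omega f_\eps^2\le C\eps$. By Theorem~\ref{thm:GL}(ii) and the Cauchy--Schwarz inequality, we may replace $|\psi|$ by $f_\eps$ in \eqref{eq:meas}. The limit for $f_\eps$ follows by writing $S$ locally as a $C^1$ graph and using dominated convergence.

Now let $d=2$, and let $\mathcal C\subset\Omega$ be closed. We work in a gauge where $\Ab\in W^{1,6}(\Omega)$, so that $\psi\in C^1(\Omega)$. By Theorem~\ref{thm:GL}(i), $\psi$ does not vanish on $\mathcal C$ for large $\kappa$, and $\eps\,\mathbf j\cdot\mathbf T/|\psi|^2\to X(0)=-\xi$ uniformly on $\mathcal C$. By Stokes' theorem,
\[
2\pi\deg(\psi,\mathcal C)=\oint_{\mathcal C}\Big(\frac{\mathbf j}{|\psi|^2}+\kappa H\Ab\Big)\cdot\mathbf T
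=-\frac\xi\eps|\mathcal C|+o(\kappa)+\kappa H|\omega_1|+\kappa H\int_{\omega_1}\mathbf h .
\]
By \eqref{eq:tail}, $\psi\to0$ almost everywhere in $\Omega$, so $\|\psi\|_4\to0$. The last term is then $o(\kappa)$ by \eqref{eq:h2}, which proves \eqref{eq:deg}.
\end{proof}

\section{Proof of Theorem~\ref{thm:same}}\label{sec:proof3}

\begin{proof}
\emph{The half-plane.} By scaling, we may take $m=1$. We apply Section~\ref{sec:1D} with $g=0$, with the step value $-1$, and with $\Lambda=\Theta_0<1$. Let $\xi$ minimize $\mu_{-1}$, and let $f$ be the positive ground state of $\mathfrak h_{-1}[\xi]$. The integral condition in \eqref{eq:ode} is the Feynman--Hellmann formula at the minimum. The function $f$ is even, so $f'(0)=0$. By Lemma~\ref{lem:F}, $F(0)=0$ and $0<w<1$ for $t>0$.

On $\R^2_+$, put $\ab=\Ab+t\eb_s$, so that $\curl\ab=\curl\Ab-1\ge0$. For $u\in C_c^\infty(\overline{\R^2_+})$, the normal component $ff'|v|^2-FJ_s$ of $\mathbf Y(u)$ vanishes on $\{t=0\}$. Integrating \eqref{eq:id} over $\R_+^2$ and using \eqref{eq:pos}, we get
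\[
\int_{\R^2_+}\big(|(\nabla-i\Ab)u|^2-\Theta_0|u|^2\big)\ge\int_{\R^2_+}\big((1-w)f^2|V|^2+w\,(\curl\Ab-1)|u|^2\big).
\]
By density and Fatou's lemma, this inequality extends to the form domain. Its right side is non-negative. If it vanishes, then $V=0$, so $|u|/f$ is constant, and $u\in L^2$ forces $u=0$. This proves \eqref{eq:comp}.

\emph{The half-space.} Let $a\in(0,1)$. The field of $\mathcal L_{\alpha,\gamma,a}$ is $\mathsf s\,\mathbf n$, where $\mathbf n$ is a constant unit vector and $\mathsf s\in\{1,a\}$. The potential fixed in \cite{AG} is Lipschitz.

We slice the half-space by the planes orthogonal to $\mathbf n$. Each non-empty slice is a half-plane or a full plane, on which the tangential part of the potential has curl $\mathsf s\ge a$. On half-planes we use \eqref{eq:comp}. On full planes we use the standard lower bound $a$, which exceeds $a\Theta_0$. Discarding the derivative along $\mathbf n$ and integrating over the slices gives $\lambda_{\alpha,\gamma,a}\ge a\Theta_0$.

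For $\gamma=0$, the opposite inequality $\lambda_{\alpha,0,a}\le a\Theta_0$ is part of \cite[Theorem~1.1]{AG}.
\end{proof}

\end{document}
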